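\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=black}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\title{A short proof of the chromatic bound for ($P_6$, diamond)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is ($P_6$, diamond)-free if none of its induced subgraphs is a path on six vertices or a $K_4$ minus an edge. Goedgebeur, Huang, Ju and Merkel proved that every such graph $G$ satisfies $\chi(G)\leq\max\{6,\omega(G)\}$. Their argument starts from the Strong Perfect Graph Theorem and continues with a long analysis of the neighbourhood of a five-cycle. We give a short proof from first principles. It partitions a smallest counterexample around a maximum clique and has three cases.
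\end{abstract}

\section{Introduction}

We consider finite simple graphs, and refer to~\cite{BM08} for standard terminology. As usual, $\chi(G)$ is the chromatic number of a graph $G$ and $\omega(G)$ is its clique number. The path and the complete graph on $n$ vertices are written $P_n$ and $K_n$, and $G+H$ is the disjoint union of $G$ and $H$. Deleting one edge from $K_4$ gives the \emph{diamond}. A graph is \emph{$(H_1,H_2)$-free} if it has no induced subgraph isomorphic to $H_1$ or to $H_2$.

A class of graphs closed under taking induced subgraphs is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Gy\'arf\'as~\cite{Gy87} showed that forbidding an induced path gives such a class, with an exponential function. Much better bounds hold when the diamond is forbidden too. Karthick and Mishra~\cite{KM18} obtained $\chi\leq 2\omega+5$ for ($P_6$, diamond)-free graphs. They also showed that six colours suffice when $\omega\leq3$, and that the complement of the Schl\"afli graph needs all six. Using this result, the Strong Perfect Graph Theorem~\cite{CRST06} and a computer search, Cameron, Huang and Merkel~\cite{CHM21} reached $\chi\leq\omega+3$. Goedgebeur, Huang, Ju and Merkel~\cite{GHJM23} then proved that $\chi\leq\max\{6,\omega\}$.

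Bounds of this last form were later studied systematically by Ju and Huang~\cite{JH23}, and were established for ($P_2+P_4$, diamond)-free graphs in~\cite{AKH25,Wa25}. Recently, Zhou and Lan~\cite{ZL26} extended the six-colour result of~\cite{KM18} to a larger class, using~\cite{CHM21} for the diamond-free case. Lan and Wang~\cite{LW26} extended the bound $\omega+3$ to ($P_7$, diamond)-free graphs. As far as we know, the argument in~\cite{GHJM23} has remained the only proof of the bound $\max\{6,\omega\}$ for ($P_6$, diamond)-free graphs.

\subsection*{Our Contributions}

We give a new proof that $\chi(G)\leq\max\{6,\omega(G)\}$ for every ($P_6$, diamond)-free graph $G$ (\autoref{thm:bound} in \autoref{sec:bound}). The proof in~\cite{GHJM23} finds an induced five-cycle by the Strong Perfect Graph Theorem, uses 26 properties of the sets attached to that cycle and a further colouring lemma from~\cite{CHM21}, and then distinguishes fifteen subcases. Our proof uses nine properties and three cases, and it relies on no outside result. In particular, it includes a short proof of the six-colour theorem of~\cite{KM18}.

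We work around a maximum clique $K$. The main observation is that, in a smallest counterexample, each vertex at distance one from $K$ has a neighbour on \emph{every} edge whose two ends are further from $K$. Consequently the vertices at distance at least two from $K$ induce a bipartite graph. A suitable choice of $K$ then controls the rest.

Partitioning a graph around a maximum clique is an old idea, used for instance by Wagon~\cite{Wa80}. The closest precedent is Section~5 of~\cite{GHJM23}, where the partition below is applied to 6-vertex-critical graphs after a further analysis of five-cycles. Our properties~\ref{p:size} and~\ref{p:diamond}, and the two paths behind~\ref{p:spread}, already occur there. The clique cutset step in~\ref{p:cover} resembles the treatment in~\cite{CHM21} of the vertices with no neighbour on a five-cycle. Wang~\cite{Wa25} uses the same partition for ($P_2+P_4$, diamond)-free graphs, and reuses the colours of $K$ much as we do in Claims~\ref{clm:shift} and~\ref{clm:split}.

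\autoref{sec:pre} collects three standard lemmas. \autoref{sec:structure} describes a smallest counterexample, and \autoref{sec:bound} colours it. \autoref{sec:conclude} contains some closing remarks.

\section{Preliminaries}\label{sec:pre}

We write $N(v)$ for the set of neighbours of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$. A vertex set is identified with the subgraph it induces, and is \emph{stable} if it contains no edge. A vertex or set is \emph{complete} to a disjoint set if all possible edges between them are present, and \emph{anti-complete} to it if none is. A \emph{clique cutset} of a connected graph is a clique whose deletion disconnects the graph. A graph is \emph{$(k+1)$-vertex-critical} if it is not $k$-colourable but all its proper induced subgraphs are. Since the cycles on seven or more vertices contain an induced $P_6$, a $P_6$-free graph that is not bipartite has an induced cycle of length 3 or 5.

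\begin{lemma}\label{lem:diamond}
In a diamond-free graph, the common neighbours of two adjacent vertices form a clique. Moreover, a vertex outside a clique $X$ either has at most one neighbour in $X$ or is complete to $X$.
\end{lemma}

\begin{proof}
Two nonadjacent common neighbours of the ends of an edge would give a diamond. For the second statement, apply the first to two neighbours of the vertex in $X$.
\end{proof}

\begin{lemma}[Folklore]\label{lem:critical}
A $(k+1)$-vertex-critical graph is connected and has minimum degree at least $k$. It has no clique cutset, and no distinct vertices $u,v$ with $N(u)\subseteq N(v)$.
\end{lemma}

\begin{proof}
If the graph is disconnected or has a clique cutset, then $k$-colourings of the pieces can be combined after permuting colours. If $u$ has degree less than $k$, or if $N(u)\subseteq N(v)$, then any $k$-colouring of the other vertices extends to $u$.
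\end{proof}

The next lemma is a weak form of the bound of Gy\'arf\'as, and we recall his argument.

\begin{lemma}[\cite{Gy87}]\label{lem:trianglefree}
Every $(P_6,K_3)$-free graph is 6-colourable.
\end{lemma}

\begin{proof}
Let $G_1$ be connected and triangle-free with $\chi(G_1)\geq7$, and let $v_1$ be a vertex of $G_1$. For $i=1,\ldots,5$ in turn, the set $N(v_i)$ is stable, so $G_i-N(v_i)$ has a component $G_{i+1}$ with $\chi(G_{i+1})\geq 7-i\geq2$. As $G_i$ is connected and contains a neighbour of $v_i$, some neighbour $v_{i+1}$ of $v_i$ in $G_i$ has a neighbour in $G_{i+1}$. Then $v_1,\ldots,v_6$ is an induced path.
\end{proof}

\section{The Structure of a Smallest Counterexample}\label{sec:structure}

Throughout this section, $G=(V,E)$ is a ($P_6$, diamond)-free graph with clique number $\omega\geq3$ that is $(k+1)$-vertex-critical, where $k=\max\{6,\omega\}$. Take any maximum clique $K=\{a_1,\ldots,a_\omega\}$ and define
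\[
B_i=N(a_i)\setminus K,\qquad B=B_1\cup\cdots\cup B_\omega,\qquad C=V\setminus(K\cup B).
\]
We call $B_1,\ldots,B_\omega$ the \emph{classes} of $K$. These sets have the following properties.

\begin{enumerate}[(1)]

\item The classes are pairwise disjoint and nonempty, and $|B|\geq k$.\label{p:size}

\begin{proof}
Disjointness follows from \autoref{lem:diamond} and the maximality of $K$. By \autoref{lem:critical}, $|B_i|\geq k-\omega+1\geq1$. Hence $|B|\geq\omega+\omega(k-\omega)\geq k$.
\end{proof}

\item Each component of $B_i$ is a clique, and the ends of an edge of $B_i$ have no common neighbour outside $B_i\cup\{a_i\}$.\label{p:diamond}

\begin{proof}
An induced $P_3$ in $B_i$ would form a diamond with $a_i$. A common neighbour other than $a_i$ is adjacent to $a_i$ by \autoref{lem:diamond}, and is not in $K$ by~\ref{p:size}.
\end{proof}

\item Every vertex $y\in B_i$ has a neighbour outside $K\cup B_i$.\label{p:out}

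\begin{proof}
Otherwise $N[y]$ is a clique by~\ref{p:diamond}, and it has at least $k+1>\omega$ vertices.
\end{proof}

\item Let $P$ be an induced $P_4$ in $G-K$. If one end of $P$ is the only vertex of $P$ in some class $B_i$, then $P$ meets every class.\label{p:path}

\begin{proof}
If $P$ misses $B_j$, then $a_j,a_i$ followed by $P$ is an induced $P_6$.
\end{proof}

When applying~\ref{p:path}, we list the vertices of $P$ starting from this end.

\item Let $pq$ be an edge of $G-K$, and let $B_i,B_j,B_l$ be three different classes containing neither $p$ nor $q$. If some $b\in B_i$ has exactly one neighbour in $\{p,q\}$, then every $w\in B_j$ has a neighbour in $\{p,q\}$.\label{p:spread}

\begin{proof}
Say $bq\in E$, and suppose that $w$ is anti-complete to $\{p,q\}$. If $bw\notin E$, then $p,q,b,a_i,a_j,w$ is an induced $P_6$. If $bw\in E$, then the path $w,b,q,p$ misses $B_l$, contrary to~\ref{p:path}.
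\end{proof}

\item Every vertex $b\in B$ is adjacent to at least one end of every edge of $C$.\label{p:cover}

\begin{proof}
Say $b\in B_1$, and suppose that $C\setminus N(b)$ has a component $Y$ with at least two vertices. Let $S$ be the set of vertices outside $Y$ with a neighbour in $Y$. Then $S$ separates $Y$ from $K$, so it is not a clique by \autoref{lem:critical}. By \autoref{lem:diamond}, some $v\in S$ is not complete to $Y$. Thus $Y$ has an edge $pq$ with $vq\in E$ and $vp\notin E$.

If $v\in C$, then $vb\in E$ since $v\notin Y$, and the path $b,v,q,p$ contradicts~\ref{p:path}. So $v\in B$. As $b$ is anti-complete to $\{p,q\}$, it follows from~\ref{p:spread} that no vertex of $B\setminus B_1$ has exactly one neighbour in $\{p,q\}$. In particular, $v\in B_1$. Applying~\ref{p:spread} to $v$, we see that every vertex of $B\setminus B_1$ is adjacent to one of $p$ and $q$, and hence to both. By \autoref{lem:diamond} and~\ref{p:size}, $(B\setminus B_1)\cup\{p,q\}$ is a clique with at least $\omega+1$ vertices, a contradiction.
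\end{proof}

\item The set $C$ is bipartite.\label{p:bip}

\begin{proof}
Otherwise $C$ has an induced cycle $Q$ of length 3 or 5. Since $Q$ is odd,~\ref{p:cover} shows that each vertex of $B$ is adjacent to both ends of some edge of $Q$. If $Q$ is a triangle, then $B\cup Q$ is a clique by \autoref{lem:diamond}, and it has more than $\omega$ vertices. So $Q=v_1v_2v_3v_4v_5$. As $|B|\geq6$, two vertices $b,b'\in B$ are complete to the same edge of $Q$, say $v_1v_2$. By \autoref{lem:diamond}, $bb'\in E$ and neither $b$ nor $b'$ is adjacent to $v_3$. By~\ref{p:cover}, both are adjacent to $v_4$. Then $\{b,b',v_1,v_4\}$ induces a diamond.
\end{proof}

\item Let $xy$ be an edge of $B_i$, and let $c\in C$ have a neighbour in $\{x,y\}$. Then every neighbour $z$ of $c$ in $B\setminus B_i$ has a neighbour in $\{x,y\}$.\label{p:transfer}

\begin{proof}
Say $cx\in E$, so that $cy\notin E$ by~\ref{p:diamond}. If $z$ is anti-complete to $\{x,y\}$, then the path $z,c,x,y$ meets only two classes, contrary to~\ref{p:path}.
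\end{proof}

\item Suppose that $C$ is not stable or that $\omega\geq4$. Then for every edge $xy$ of $B_i$, each vertex of $B\setminus B_i$ has exactly one neighbour in $\{x,y\}$.\label{p:dom}

\begin{proof}
By~\ref{p:diamond}, it suffices to find at least one neighbour. First let $cc'$ be an edge of $C$. By~\ref{p:cover} and~\ref{p:diamond}, one of $c,c'$ is adjacent to $x$ and the other to $y$. Each vertex of $B\setminus B_i$ is adjacent to $c$ or $c'$ by~\ref{p:cover}, so~\ref{p:transfer} applies.

Now let $C$ be stable and $\omega\geq4$. By~\ref{p:out}, $x$ has a neighbour $t\notin K\cup B_i$. If $t\in C$, then $N(t)\not\subseteq N(a_i)$ by \autoref{lem:critical}. So $t$ has a neighbour in $B\setminus B_i$, to which~\ref{p:transfer} applies. Whether or not $t\in C$, some class $B_m$ with $m\neq i$ therefore contains a vertex with a neighbour in $\{x,y\}$, and this neighbour is unique. Since $\omega\geq4$, property~\ref{p:spread} gives the conclusion for every $B_j$ with $j\notin\{i,m\}$. A second application, starting from such a $B_j$, gives it for $B_m$.
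\end{proof}

\end{enumerate}

\section{The $\chi$-Bound}\label{sec:bound}

We can now prove the theorem of Goedgebeur, Huang, Ju and Merkel~\cite{GHJM23}.

\begin{theorem}\label{thm:bound}
Every ($P_6$, diamond)-free graph $G$ satisfies $\chi(G)\leq\max\{6,\omega(G)\}$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a counterexample with as few vertices as possible, and put $\omega=\omega(G)$ and $k=\max\{6,\omega\}$. Then $G$ is $(k+1)$-vertex-critical, and $\omega\geq3$ by \autoref{lem:trianglefree}. So \autoref{sec:structure} applies to every maximum clique $K$ of $G$. In each colouring below, $a_i$ receives colour $i$. The following two claims hold for every choice of $K$.

\begin{claim}\label{clm:shift}
If all classes are stable, then $\omega\geq5$ and $C\neq\emptyset$.
\end{claim}

\begin{proof}
Give $B_i$ the colour of $a_{i+1}$, with indices modulo $\omega$. This is an $\omega$-colouring of $K\cup B$, so $C\neq\emptyset$. By~\ref{p:bip}, two more colours suffice for $C$, so $\omega+2>k\geq6$.
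\end{proof}

\begin{claim}\label{clm:split}
If $B\setminus B_1$ is bipartite, then $B_1\cup C$ is not 3-colourable.
\end{claim}

\begin{proof}
Otherwise, partition $B\setminus B_1$ into stable sets $X$ and $Y$, and colour $G-K$ as follows.

$\bullet$ Give colour 1 to $X$, colour 2 to $Y\setminus B_2$, and colour 3 to $Y\cap B_2$.

$\bullet$ Use colours $4,5,6$ on $B_1\cup C$.

\noindent No vertex of $B_i$ receives colour $i$, so this is a $k$-colouring of $G$, a contradiction.
\end{proof}

\case{1} $\omega=3$.

Choose $K$ with $|C|$ minimum. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $xy$ is an edge of $B_i$ and $x$ has a neighbour in $C$, then some vertex of $B\setminus B_i$ is anti-complete to $\{x,y\}$.
\end{itemize}
Indeed, otherwise the vertices anti-complete to the triangle $\{a_i,x,y\}$ would form a proper subset of $C$. By \autoref{clm:shift}, some class has an edge. If $C$ also had an edge, then~\ref{p:cover} and~\ref{p:dom} would contradict $(*)$. So $C$ is stable.

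Let $c\in C$. We show that there is an index $i$ such that $c$ is adjacent to no end of an edge of $B_i$. Suppose instead that for $i=1,2,3$ there is an edge $x_iy_i$ of $B_i$ with $cx_i\in E$. The set $\{x_1,x_2,x_3\}$ contains at most one edge, as otherwise it forms a diamond or a $K_4$ with $c$. So we may assume that $x_1x_2,x_1x_3\notin E$. By $(*)$, some $w\in B_2\cup B_3$ is anti-complete to $\{x_1,y_1\}$, and by symmetry $w\in B_2$. Applying~\ref{p:transfer} to the edges $x_1y_1$ and $x_3y_3$ gives $x_3y_1,x_1y_3\in E$, and then $y_1y_3\notin E$ by~\ref{p:diamond}. Since neither of the paths
\[
x_1,y_1,x_3,a_3,a_2,w\qquad\text{and}\qquad y_1,x_1,y_3,a_3,a_2,w
\]
is induced, $w$ is adjacent to both $x_3$ and $y_3$. This contradicts~\ref{p:diamond}, so the index $i$ exists.

By~\ref{p:diamond}, each component of a class has at most two vertices. We obtain a 6-colouring of $G$, and hence a contradiction, as follows.

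$\bullet$ In each component of $B_i$, give one vertex the colour of $a_{i+1}$ (indices modulo 3), and give the other vertex, if there is one, colour $i+3$.

$\bullet$ Give each $c\in C$ colour $i+3$, where $i$ is the index found for $c$ above.

\case{2} $\omega\geq4$, and some maximum clique has a class that is not stable.

Let $K$ be such a clique, and let $xy$ be an edge of $B_1$. We contradict \autoref{clm:split}.

We first show that $B\setminus B_1$ is bipartite. By~\ref{p:dom}, each of its vertices is adjacent to exactly one of $x$ and $y$. By symmetry, it is enough to rule out an edge $zw$ of $B\setminus B_1$ with both ends adjacent to $x$. By~\ref{p:diamond}, the ends lie in different classes, say $z\in B_2$ and $w\in B_3$. By~\ref{p:out}, $y$ has a neighbour $t\notin K\cup B_1$. Then $tx\notin E$ by~\ref{p:diamond}, so $t$ is not adjacent to both $z$ and $w$; say $tz\notin E$. The induced path $z,x,y,t$ meets at most three classes, so $t\in B_2$ by~\ref{p:path}. In the same way $tw\notin E$ would give $t\in B_3$, so $tw\in E$. Now the induced path $y,t,w,z$ misses $B_4$, contrary to~\ref{p:path}.

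Next we 3-colour $B_1\cup C$. Fix any $u\in B_2$; by~\ref{p:dom} and symmetry, assume that $ux\in E$. Let $M$ be the set of vertices of $B_1\setminus N(u)$ that have a neighbour in $B_1$. By~\ref{p:dom}, every edge of $B_1$ has exactly one end in $M$. The following three sets partition $B_1\cup C$.

$\bullet$ The set $B_1\setminus M$ is stable.

$\bullet$ The set $M\cup(C\setminus N(u))$ is stable. Indeed, $M$ is stable, and $C\setminus N(u)$ is stable by~\ref{p:cover}. Suppose that $m\in M$ is adjacent to $c\in C\setminus N(u)$, and let $m'\in B_1$ be a neighbour of $m$. Then $um'\in E$, and $cm'\notin E$ by~\ref{p:diamond}, so the path $u,m',m,c$ contradicts~\ref{p:path}.

$\bullet$ The set $C\cap N(u)$ is stable. Indeed, suppose that it has an edge $cc'$. By~\ref{p:cover}, $x$ has two neighbours in the triangle $\{u,c,c'\}$, so it is complete to this triangle. But $y$ is also adjacent to $c$ or $c'$, contrary to~\ref{p:diamond}.

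\case{3} $\omega\geq4$, and all classes of all maximum cliques are stable.

Fix any $K$. By \autoref{clm:shift}, $\omega\geq5$ and $C\neq\emptyset$. In particular, no $P_4$ meets every class. By~\ref{p:bip}, $B_1\cup C$ is 3-colourable, so $B$ is not bipartite by \autoref{clm:split}. An induced five-cycle in $B$ would have at most two vertices in each class, and thus exactly one in some class. The $P_4$ along the cycle starting at that vertex would contradict~\ref{p:path}. So $B$ contains a triangle. Let $L$ be a maximal clique of $G$ containing it. Since the classes are stable, $L$ is disjoint from $K$ and has at most one vertex in each class.

\begin{claim}\label{clm:clique}
If a triangle $T\subseteq L\cap B$ misses the class $B_j$, then $B_j\subseteq L$.
\end{claim}

\begin{proof}
Suppose that $y\in B_j\setminus L$. By \autoref{lem:diamond}, $y$ has at most one neighbour in $L$. We first find a neighbour $t\notin K\cup L$ of $y$ such that $y$ and $t$ have no common neighbour in $L$. If $y$ is anti-complete to $L$, then any neighbour of $y$ outside $K$ will do. If $y$ is adjacent to $v\in L$, then any neighbour of $y$ outside $K\cup N[v]$ will do. If there is no such neighbour, then $K'=N[y]\setminus\{a_j\}$ is a clique by \autoref{lem:diamond}. It has at least $k\geq\omega$ vertices, so it is a maximum clique, and $K'\cap L=\{v\}$. The class of $K'$ belonging to $v$ then contains $L\setminus\{v\}$ and is not stable, contrary to the assumption of Case~3. So $t$ exists.

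Write $T=\{b_1,b_2,b_3\}$, where we may assume that $b_i\in B_i$. Each of $y$ and $t$ has at most one neighbour in $T$, and $t\notin B_j$ because $B_j$ is stable. Suppose that $t$ has a neighbour in $T$, say $b_1$. Then $yb_1\notin E$, and by symmetry $yb_2\notin E$, so the path $y,t,b_1,b_2$ contradicts~\ref{p:path}. Hence $t$ is anti-complete to $T$. By symmetry, we may assume that $yb_1,yb_2\notin E$ and $t\notin B_1$. Then $t,y,a_j,a_1,b_1,b_2$ is an induced $P_6$.
\end{proof}

By \autoref{clm:clique}, $L$ contains vertices from four different classes. Any given class is missed by three of these four vertices, so $B\subseteq L$ by \autoref{clm:clique} again. Thus $B$ is a clique that separates $K$ from $C$. This contradicts \autoref{lem:critical} and completes the proof of \autoref{thm:bound}.
\end{proof}

\section{Conclusion}\label{sec:conclude}

We have derived the bound $\chi\leq\max\{6,\omega\}$ for ($P_6$, diamond)-free graphs from elementary properties of a maximum clique. The constant 6 is best possible by the example in~\cite{KM18}. The paper~\cite{GHJM23} also determines the 6-vertex-critical graphs in this class, and combines this with the bound to compute the chromatic number in polynomial time. We have not reproved that separate classification, and it would be interesting to see whether the present approach shortens it as well. In view of~\cite{LW26}, one may also ask whether there is a constant $c$ such that $\chi\leq\max\{c,\omega\}$ for all ($P_7$, diamond)-free graphs.

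\end{document}
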